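\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\cf}{cf}
\newcommand{\upset}{{\uparrow}}
\newcommand{\downset}{{\downarrow}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\alo}{\aleph_0}
\newcommand{\bigh}{H(\theta)}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\lkfn}{$(\lm,\ka)$-FN}

\title[A short proof of the Freese-Nation hierarchy theorem]
{A short proof of the hierarchy theorem for the
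$(\lm,\ka)$-Freese-Nation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E04, 06E05; Secondary: 05C63, 54A25, 54C10}
\keywords{Freese-Nation property, boolean algebra, bipartite graph,
elementary submodel, openly generated, $\pi$-character, caliber}

\begin{document}

\begin{abstract}
Milovich proved that the $(\lm,\ka)$-Freese-Nation properties of boolean
algebras form a two-dimensional hierarchy. We deduce this from a counting
argument in a complete bipartite graph. One family of algebras separates
both parameters, and no elementary submodels are needed.

We also shorten the proofs of the accompanying results: preservation by
coproducts and exponentials, the characterization by elementary submodels,
and the theorem on weight, $\pi$-character, and calibers of
$(\lm,\alo)$-adic compacta.
\end{abstract}

\maketitle

\section{Introduction}

Freese and Nation~\cite{fn} isolated an interpolation property of
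projective lattices. Heindorf and Shapiro~\cite{hs} studied it in boolean
algebras, Fuchino, Koppelberg, and Shelah~\cite{fks} extended it to higher
cardinals, and Milovich~\cite{m08,m} gave it a second parameter.

\begin{definition}[\cite{m}]
Let $\lm\geq\ka$ be infinite cardinals. A \lkfn\ map on a poset $P$
consists of functions $f\colon P\to[P]^{<\lm}$ and
$g\colon P\to[P]^{<\ka}$ such that, whenever $p\leq q$ or $q\leq p$, some
element of $f(p)\cap g(q)$ lies between $p$ and $q$, endpoints allowed.
If there is such a map, then $P$ has the \lkfn.
\end{definition}

Call $(\lm,\ka)$ a \emph{regular pair} if $\lm>\ka$ are regular infinite
cardinals, and order these pairs coordinatewise. Increasing the pair
weakens the property. The main theorem of~\cite{m} (Theorem~2.5,
strengthened in Theorem~2.12) says that there are no other implications
among these properties, even for boolean algebras.

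The proof in~\cite{m}, which is the only earlier one we know, treats the
two parameters separately. For the first it uses an interval algebra and an
elementary submodel whose trace on $\lm$ has prescribed cofinality. For the
second it uses an algebra built from the tree ${}^{<\ka}\lm$ and two
interlocking elementary chains. The strengthened theorem also needs to
transfer the \lkfn\ to and from coproducts.

Our proof translates the problem into graph theory. The algebra associated
with a graph has the \lkfn\ exactly when the graph satisfies a sparseness
condition. For a complete bipartite graph, that condition compares $\lm$
with the size of one side and $\ka$ with the size of the other. This gives
the theorem, and a disjoint union of graphs gives its strengthening.

The ingredients have a history. The algebras are the clopen algebras of
Bell's graph spaces~\cite{bell}. The space of a complete bipartite graph
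consists of two Cantor cubes glued at a point. When the cubes have the same
uncountable weight, this is Engelking's example~\cite{e} of a dyadic
compactum that is not openly generated; see also
\cite[Proposition~7.6]{fks} and \cite[Theorem~4.8]{m}. What we add is that
cubes of unequal weights detect the two parameters independently. The
counting argument is familiar from Sierpi\'nski's decompositions of
products and from the colouring number of Erd\H os and Hajnal~\cite{eh}.

Section~\ref{graphs} proves the hierarchy theorem from
Lemmas~\ref{translate} and~\ref{bipartite} alone, and then proves the
preservation theorems. The remaining sections are independent of it and
treat the other two principal results of~\cite{m}. In Section~\ref{elem},
a well-ordering of finite sets replaces the long approximation sequences
used to characterize the \lkfn\ by elementary submodels. In
Section~\ref{cpct}, we obtain each of the two conclusions about compacta
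from a single submodel, without \v S\v cepin's lemmas on inverse limits.
Our proofs assume no result of~\cite{m}, whose numbering we quote from the
arXiv version.

\section{Separating the parameters with a bipartite graph}\label{graphs}

Let $\Gamma$ be a graph without loops on a vertex set $V$, and let $X$ be
the set of independent subsets of $V$, that is, those including no edge.
Say that $x,y\in X$ \emph{agree on} $S$ if $x\cap S=y\cap S$. A finite
$S\subseteq V$ is a \emph{support} of $a\subseteq X$ if membership of $x$
in $a$ depends only on $x\cap S$. The subsets of $X$ that have a support
form a boolean algebra $B(\Gamma)$.

For $T\subseteq V$, let $B_T$ be the subalgebra of sets with a support
included in $T$. Each support serves only finitely many sets, so
$\card{T}<\nu$ implies $\card{B_T}<\nu$ for every infinite cardinal $\nu$.

\begin{definition}
The graph $\Gamma$ is \emph{$(\lm,\ka)$-sparse} if there are
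$\varphi\colon V\to[V]^{<\lm}$ and $\psi\colon V\to[V]^{<\ka}$ such that
every ordered pair $(u,v)$ of adjacent vertices satisfies
\begin{equation}\tag{$*$}
v\in\varphi(u)\quad\text{or}\quad u\in\psi(v).
\end{equation}
\end{definition}

The second half of the next proof adapts the usual proof of the
Interpolation Theorem, as does the first half of \cite[Lemma~2.4]{m}.

\begin{lemma}\label{translate}
For infinite cardinals $\lm\geq\ka$, the algebra $B(\Gamma)$ has the
\lkfn\ iff $\Gamma$ is $(\lm,\ka)$-sparse.
\end{lemma}
\begin{proof}
Fix a support $s(a)$ of each $a\in B(\Gamma)$, with $s(-a)=s(a)$.

Given a \lkfn\ map $(f,g)$, put $e_u=\{x\in X:u\in x\}$ and
\[
\varphi(u)=\bigcup_{c\in f(e_u)}s(c),\qquad
\psi(v)=\bigcup_{c\in g(-e_v)}s(c).
\]
If $u$ and $v$ are adjacent, then $e_u\subseteq-e_v$, so
$e_u\subseteq c\subseteq-e_v$ for some $c\in f(e_u)\cap g(-e_v)$. Since
$\{u\}\in c$ and $\{v\}\notin c$, the support $s(c)$ contains $u$ or $v$.
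As $s(c)\subseteq\varphi(u)\cap\psi(v)$, we obtain $(*)$.

Conversely, given $\varphi$ and $\psi$ witnessing sparseness, put
\[
\Phi(a)=s(a)\cup\bigcup_{u\in s(a)}\varphi(u),\qquad
\Psi(a)=s(a)\cup\bigcup_{v\in s(a)}\psi(v),
\]
and let $f(a)=B_{\Phi(a)}$ and $g(a)=B_{\Psi(a)}$. We need an element of
$f(a)\cap g(b)$ between any comparable $a$ and $b$. By taking complements,
we may assume that $a\subseteq b$. Let
\[
S=(s(a)\cup s(b))\cap\Phi(a)\cap\Psi(b),
\]
and let $c$ be the set of $y\in X$ that agree on $S$ with some $x\in a$.
Then $a\subseteq c\in f(a)\cap g(b)$.

To see that $c\subseteq b$, take such $x$ and $y$, and put
$z=(x\cap s(a))\cup(y\cap s(b))$. An edge in $z$ would join some
$u\in x\cap s(a)$ to some $v\in y\cap s(b)$. By $(*)$, one of its ends
would lie in $S$, hence in both $x$ and $y$, so $x$ or $y$ would include
the edge. Thus $z\in X$. Since $s(a)\cap s(b)\subseteq S$, the set $z$
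agrees with $x$ on $s(a)$ and with $y$ on $s(b)$. Therefore
$z\in a\subseteq b$, and so $y\in b$.
\end{proof}

Let $K(\lm,\ka)$ be the complete bipartite graph with sides of sizes $\lm$
and $\ka$.

\begin{lemma}\label{bipartite}
For regular pairs $(\lm,\ka)$ and $(\lm',\ka')$, the graph $K(\lm',\ka')$
is $(\lm,\ka)$-sparse iff $\lm>\lm'$ or $\ka>\ka'$.
\end{lemma}
\begin{proof}
Let $I$ be the side of size $\ka'$ and $J$ the side of size $\lm'$. If
$\lm>\lm'$, take $\varphi(u)=I\cup J$ and $\psi(u)=\varnothing$ for all
$u$. If $\ka>\ka'$, take $\varphi(u)=\psi(u)=I$ for all $u$.

Now let $\lm\leq\lm'$, and suppose that $\varphi$ and $\psi$ witness
$(\lm,\ka)$-sparseness. Since $\lm'$ is regular and exceeds $\card{I}$,
some $j\in J$ lies outside $\bigcup_{i\in I}\varphi(i)$. By $(*)$, we have
$I\subseteq\psi(j)$, so $\ka>\ka'$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.5]{m}}]\label{hierarchy}
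For regular pairs $(\lm,\ka)$ and $(\lm',\ka')$, these conditions are
equivalent:
\begin{enumerate}
\item $(\lm,\ka)\leq(\lm',\ka')$;
\item for posets, the \lkfn\ implies the $(\lm',\ka')$-FN;
\item for boolean algebras, the \lkfn\ implies the $(\lm',\ka')$-FN.
\end{enumerate}
\end{theorem}
\begin{proof}
The definition gives (1)$\Rightarrow$(2)$\Rightarrow$(3). If (1) fails,
then, by the two lemmas, $B(K(\lm',\ka'))$ has the \lkfn\ and lacks the
$(\lm',\ka')$-FN.
\end{proof}

The same two lemmas let us prescribe any set of failures in one algebra.

\begin{theorem}\label{prescribe}
For every set $D$ of regular pairs there is a boolean algebra $B$ such
that, for each regular pair $(\lm,\ka)$, the algebra $B$ lacks the \lkfn\
iff $(\lm,\ka)\leq(\lm',\ka')$ for some $(\lm',\ka')\in D$.
\end{theorem}
\begin{proof}
A disjoint union of graphs is $(\lm,\ka)$-sparse iff each summand is. So
take $B=B(\Gamma)$, where $\Gamma$ is the disjoint union of the graphs
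$K(\lm',\ka')$ for $(\lm',\ka')\in D$.
\end{proof}

For example, given regular infinite $\mu\geq\lm>\ka$, let $D$ consist of
the regular pairs $(\lm',\ka')\not\geq(\lm,\ka)$ with $\lm'\leq\mu$. Then
$B$ has the \lkfn. For regular infinite $\lm'$ and $\ka'$, it lacks the
$(\lm',\ka')$-FN when $\ka'<\lm'<\lm$. It also lacks it when $\ka'<\ka$ and
$\ka'\leq\lm'\leq\mu$, because then $(\mu,\ka')\in D$. This is the
strengthened hierarchy theorem, \cite[Theorem~2.12]{m}.

\begin{remark}
Theorem~\ref{hierarchy} holds for all infinite cardinals $\lm>\ka$ and
$\lm'>\ka'$, regular or not. If $\ka>\ka'$, the proof of
Lemma~\ref{bipartite} shows that $K((\lm')^+,\ka')$ is $(\lm,\ka)$-sparse
but not $(\lm',\ka')$-sparse. If $\lm>\lm'$, use $K(\lm',\lm')$. To rule
out $(\lm',\ka')$-sparseness, we only need $\ka'$ vertices on one side
whose $\varphi$-values have a union smaller than $\lm'$. For regular
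$\lm'$, any will do. For singular $\lm'$, some cardinal below $\lm'$ bounds
$\card{\varphi(i)}$ for $\ka'$ vertices $i$ on that side, since otherwise
$\lm'\leq\ka'\cdot\cf(\lm')$.
\end{remark}

We turn to the preservation theorems. The proofs of Theorems~2.6 and~2.9
of~\cite{m} end with a common step, which we state as a lemma about
separating disjoint members of a base. For such formulations of the
classical property, see~\cite{hs,kkt}.

\begin{lemma}\label{base}
Let $\lm\geq\ka$ be infinite, and let $E$ be a subset of a boolean algebra
$B$ whose finite joins exhaust $B$. Suppose that $f\colon E\to[B]^{<\lm}$
and $g\colon E\to[B]^{<\ka}$, and that for all disjoint $a,b\in E$ there is
$c_{a,b}\in f(a)\cap g(b)$ with $a\leq c_{a,b}\leq-b$. Then $B$ has the
\lkfn.
\end{lemma}
\begin{proof}
Write each $x\in B$ as the join of a finite $E_x\subseteq E$. Let $F(x)$
and $G(x)$ be the subalgebras generated by $\bigcup f[E_x\cup E_{-x}]$ and
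$\bigcup g[E_x\cup E_{-x}]$, respectively. If $x\leq y$, then
$\bigvee_{a\in E_x}\bigwedge_{b\in E_{-y}}c_{a,b}$ belongs to
$F(x)\cap G(y)$ and lies between $x$ and $y$. If $y\leq x$, apply this to
$-x\leq-y$ and take the complement.
\end{proof}

The exponential $\exp(B)$ is the clopen algebra of the space of nonempty
closed subsets of the Stone space of $B$, with the Vietoris topology.

\begin{theorem}[{\cite[Theorems~2.6, 2.9, 2.10]{m}}]
For infinite $\lm\geq\ka$, the \lkfn\ passes to coproducts and exponentials
of boolean algebras, and to retracts of posets.
\end{theorem}
\begin{proof}
\emph{Coproducts.} Let $(f_i,g_i)$ be a \lkfn\ map on the cofactor $B_i$.
Let $E$ consist of the nonzero finite meets $a=\bigwedge_{i\in s}a_i$ with
$a_i\in B_i$, fixing one representation of each. If $a,b\in E$ are
disjoint, then $a_i\leq-b_i$ for some index $i$ occurring in both. So
Lemma~\ref{base} applies with $f(a)=\bigcup_{i\in s}f_i(a_i)$ and
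$g(a)=\bigcup_{i\in s}g_i(-a_i)$.

\emph{Exponentials.} Let $(f,g)$ be a \lkfn\ map on $B$, whose elements we
view as clopen sets. Write $\Box c$ for the set of nonempty closed subsets
of $c$, and $\Diamond c$ for the set of closed sets meeting $c$. The
Vietoris topology has a clopen base $E$ consisting of the sets
\[
\la\mcA\ra=\Box\Bigl(\bigcup\mcA\Bigr)\cap\bigcap_{a\in\mcA}\Diamond a,
\]
where $\mcA\subseteq B\setminus\{0\}$ is finite and $\bigcup\mcA\in\mcA$.
Fixing one representation of each, put
\[
F(\la\mcA\ra)=\{\Box c,\Diamond c:c\in f(a),\ a\in\mcA\},\quad
G(\la\mcA\ra)=\{\Box c,\Diamond c:c\in g(-a),\ a\in\mcA\}.
\]
If $\la\mcA\ra$ and $\la\mcB\ra$ are disjoint, they do not both contain
$(\bigcup\mcA)\cap(\bigcup\mcB)$. Hence there are disjoint $a\in\mcA$ and
$b\in\mcB$ with $a=\bigcup\mcA$ or $b=\bigcup\mcB$. Take
$c\in f(a)\cap g(-b)$ with $a\leq c\leq-b$. Then $\Box c$ in the first
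case, or $\Diamond c$ in the second, includes $\la\mcA\ra$ and misses
$\la\mcB\ra$. So Lemma~\ref{base} applies to $F$ and $G$.

\emph{Retracts.} We argue as in \cite[Lemma~2.7]{fks}. Let $i\colon P\to Q$
and $j\colon Q\to P$ preserve order, with $j\circ i$ the identity. If
$(f,g)$ is a \lkfn\ map on $Q$, then $p\mapsto j[f(i(p))]$ and
$p\mapsto j[g(i(p))]$ form one on $P$.
\end{proof}

\section{Elementary submodels indexed by finite sets}\label{elem}

For a subset $A$ of a poset $P$, write $A\leq_\ka P$, as in~\cite{fks}, if
for every $p\in P$ the set $A\cap\downset p$ has a cofinal subset smaller
than $\ka$ and the set $A\cap\upset p$ has a coinitial subset smaller than
$\ka$. This property of $A$ is preserved by finite unions.

To build a \lkfn\ map, Milovich covers $P$ by a sequence of small sets in
which the union of every initial segment is $\leq_\ka P$. His sequence
comes from long approximation sequences~\cite{m08}, a refinement of Davies'
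trees of submodels~\cite{davies}; see also~\cite{m17,ss}. We keep his
recursive definition of the map, but obtain the sequence by listing finite
sets antilexicographically. The first paragraph of the proof follows an
argument in \cite[Proposition~3.1]{fks}.

\begin{lemma}\label{finite}
Let $(\lm,\ka)$ be a regular pair and $P$ a poset. For finite
$s\subseteq P$, let $s\subseteq C_s\in[P]^{<\lm}$, with $C_s\subseteq C_t$
whenever $s\subseteq t$. Put $C(A)=\bigcup\{C_s:s\in[A]^{<\alo}\}$. If
$C(A)\leq_\ka P$ for all $A\in[P]^{\leq\ka}$, then $P$ has the \lkfn.
\end{lemma}
\begin{proof}
First, $C(A)\leq_\ka P$ for every $A\subseteq P$. Suppose, say, that
$C(A)\cap\downset p$ has no cofinal subset smaller than $\ka$. Recursively
choose finite $s_\alpha\subseteq A$ for $\alpha<\ka$ so that, with
$A_\alpha=\bigcup_{\beta<\alpha}s_\beta$, some element of
$C_{s_\alpha}\cap\downset p$ has no upper bound in
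$C(A_\alpha)\cap\downset p$. This is possible because
$C(A_\alpha)\leq_\ka P$. Every subset of $C(A_\ka)\cap\downset p$ smaller
than $\ka$ lies in some $C(A_\alpha)$ with $\alpha<\ka$, and so is not
cofinal. This contradicts $C(A_\ka)\leq_\ka P$.

Fix a well-ordering $\sqsubset$ of $P$. For distinct finite sets, let
$t\lhd s$ mean that the $\sqsubset$-greatest element of $s\triangle t$
belongs to $s$. This is a well-ordering, being the rule for comparing
Cantor normal forms with all coefficients $1$. Moreover, $t\lhd s$ iff, for
some $p\in s$, the set $t$ is included in
\[
A_{s,p}=\{q\in P:q\sqsubset p\}\cup\{q\in s:p\sqsubset q\}.
\]
Hence $Q_s=\bigcup_{t\lhd s}C_t$ is the finite union
$\bigcup_{p\in s}C(A_{s,p})$, and so $Q_s\leq_\ka P$.

For $x\in P$, let $s(x)$ be $\lhd$-least with $x\in C_{s(x)}$. Choose
$W(x)\in[Q_{s(x)}]^{<\ka}$ including a cofinal subset of
$Q_{s(x)}\cap\downset x$ and a coinitial subset of $Q_{s(x)}\cap\upset x$.
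By recursion on $s(x)$, define
\[
f(x)=C_{s(x)}\cup\bigcup_{z\in W(x)}f(z),\qquad
g(x)=\{x\}\cup\bigcup_{z\in W(x)}g(z).
\]
By regularity, $\card{f(x)}<\lm$ and $\card{g(x)}<\ka$.

For comparable $x$ and $y$, we find an element of $f(x)\cap g(y)$ between
them by induction on the later of $s(x)$ and $s(y)$. If $s(x)=s(y)$, take
$y$. If $s(y)\lhd s(x)$, then some $z\in W(x)$ lies between $x$ and $y$;
apply the induction hypothesis to $(z,y)$ and use $f(z)\subseteq f(x)$. If
$s(x)\lhd s(y)$, take $z\in W(y)$ between $x$ and $y$, apply the hypothesis
to $(x,z)$, and use $g(z)\subseteq g(y)$.
\end{proof}

From now on $\theta$ is a sufficiently large regular cardinal. For regular
uncountable $\lm$, call $M\prec\bigh$ a \emph{$\lm$-model} if
$\card{M}\subseteq M\cap\lm\in\lm$. Every subset of $\bigh$ smaller than
$\lm$ is included in one: take the union of an elementary chain
$(M_n)_{n<\om}$ of models smaller than $\lm$ with
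$\card{M_n}\cup\sup(M_n\cap\lm)\subseteq M_{n+1}$. Also, if $M\prec\bigh$
and $M\cap\lm$ is an ordinal, then each $a\in M$ with $\card{a}<\lm$ is a
subset of $M$. Indeed, $\card{a}\subseteq M$, and $M$ contains a bijection
from $\card{a}$ to $a$.

\begin{theorem}[{\cite[Theorem~3.3]{m}}]
Let $(\lm,\ka)$ be a regular pair and $P$ a poset, and let $M$ range over
the elementary submodels of $(\bigh,\in,\leq_P)$. These conditions are
equivalent:
\begin{enumerate}
\item $P\cap M\leq_\ka P$ whenever $M\cap\lm\in\lm+1$;
\item $P\cap M\leq_\ka P$ whenever
$\card{M}\cap\lm\subseteq M\cap\lm\in\lm+1$;
\item $P\cap M\leq_\ka P$ whenever $M\cap\lm\in\lm$;
\item $P\cap M\leq_\ka P$ whenever $M$ is a $\lm$-model;
\item some club $\mcE\subseteq[P]^{<\lm}$ consists of sets $A\leq_\ka P$;
\item there is a \lkfn\ map on $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) implies (2) and (3), and each of these implies (4).

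(4)$\Rightarrow$(6): By recursion on $\card{s}$, choose $\lm$-models
$M_s\supseteq\ka\cup s$ increasing with $s\in[P]^{<\alo}$, and put
$C_s=P\cap M_s$. If $\card{A}\leq\ka$, then the directed union
$M=\bigcup\{M_s:s\in[A]^{<\alo}\}$ is elementary and has size
$\sup_s\card{M_s}<\lm$. It is therefore a $\lm$-model, so
$C(A)=P\cap M\leq_\ka P$. Apply Lemma~\ref{finite}.

(5)$\Rightarrow$(6): Choose $C_s\in\mcE$ including $s$ and increasing with
$s$. An infinite set $A$ is the union of a chain of $\card{A}$ smaller
sets, so induction on $\card{A}\leq\ka$ gives $C(A)\in\mcE$. Apply
Lemma~\ref{finite}.

(6)$\Rightarrow$(5): Let $(f,g)$ be a \lkfn\ map. If $f(a)\subseteq A$ for
all $a\in A$, then the sets $A\cap g(p)$ witness $A\leq_\ka P$. The sets
$A\in[P]^{<\lm}$ closed under $f$ in this sense form a club.

(6)$\Rightarrow$(1): Among the regular pairs $(\lm',\ka')$ in $\bigh$ for
which $P$ has the $(\lm',\ka')$-FN, only finitely many are minimal, because
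the second coordinates of the minimal pairs decrease as the first increase.
Each minimal pair is thus definable and belongs to $M$. One of them is
$\leq(\lm,\ka)$, so $M$ contains a \lkfn\ map $(f,g)$. Since $M\cap\lm$ is
an ordinal, $P\cap M$ is closed under $f$, whence $P\cap M\leq_\ka P$.
\end{proof}

\section{Calibers and weight of compacta}\label{cpct}

Let $X$ be a compactum, that is, a compact Hausdorff space, and let
$M\prec\bigh$ contain its topology. The quotient map $\pi_M\colon X\to X/M$
identifies two points if all continuous real-valued functions in $M$ agree
on them. These functions embed $X/M$ in a power of $\mathbb{R}$. Hence
$X/M$ is a compactum of weight at most $\card{M}$, and the rational boxes
give it a base whose preimages are functionally open sets belonging to $M$.

Following~\cite{m}, which builds on Bandlow~\cite{b}, call $X$
\emph{$(\lm,\alo)$-openly generated} if it has a base $\mcB$ of
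functionally open sets such that $\pi_M[U]$ is open whenever $U\in\mcB$,
$M\prec(\bigh,\in,\mcB)$, and $\card{M}\cap\lm\subseteq M\cap\lm\in\lm+1$.
A compactum that is a continuous image of such an $X$ is
\emph{$(\lm,\alo)$-adic}. We use open generation only through the next
lemma.

\begin{lemma}\label{shadow}
Let $X$ and $\mcB$ be as above, let $\tau\geq\lm$ be regular and
uncountable, and let $M$ be a $\tau$-model containing $\mcB$. If
$W\subseteq X$ is open and $\pi_M(x)\in\pi_M[W]$, then $x$ has a
functionally open neighborhood $V\in M$ such that every functionally open
$U\in M$ that meets $V$ also meets $W$.
\end{lemma}
\begin{proof}
A $\tau$-model satisfies $\card{M}\cap\lm\subseteq M\cap\lm\in\lm+1$, so
$\pi_M[W]$ is open. Choose a functionally open $V\in M$ with $x\in V$ and
$\pi_M[V]\subseteq\pi_M[W]$. By elementarity, $U$ is the cozero set of a
function in $M$, so it is a union of fibers of $\pi_M$. Every fiber that
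meets $V$ meets $W$.
\end{proof}

Recall that $\pi\chi(y,Y)$ is the least size of a local $\pi$-base at $y$:
a family of nonempty open sets with a member inside each neighborhood of
$y$. The supremum over $y$ is $\pi\chi(Y)$, which is at most the weight
$w(Y)$. These cardinals are rounded up to $\alo$. A regular cardinal $\tau$
is a caliber of $Y$ if, in any $\tau$-sequence of nonempty open sets, some
$\tau$ terms share a point.

The case $\lm=\aleph_1$ of the next theorem is due to
\v S\v cepin~\cite{sc}. In the argument for weight, we retain from
\cite{sc} and~\cite{m} the sets $F_y$ and the aim of factoring through a
small quotient. The factorization now follows directly from
Lemma~\ref{shadow}.

\begin{theorem}[{\cite[Theorem~4.10]{m}}]
If $\lm$ is regular and infinite and $Y$ is $(\lm,\alo)$-adic, then every
regular uncountable $\tau\geq\lm$ is a caliber of $Y$, and either
$w(Y)<\lm$ or $w(Y)=\pi\chi(Y)$.
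\end{theorem}
\begin{proof}
Let $h\colon X\to Y$ be a continuous surjection, with $X$ and $\mcB$ as
above. Fix a regular uncountable $\tau\geq\lm$.

\emph{Calibers.} These pass to continuous images, so we work in $X$. Every
nonempty open set includes the closure of a nonempty functionally open set.
By compactness, it thus suffices to show that any sequence
$(U_\alpha)_{\alpha<\tau}$ of nonempty functionally open sets has $\tau$
terms with the finite intersection property.

Take a $\tau$-model $M$ containing $\mcB$ and the sequence, and put
$\delta=M\cap\tau$. Apply Lemma~\ref{shadow} to $W=U_\delta$ and any of its
points to get $V\in M$. By Zorn's lemma and elementarity, $M$ contains a
maximal $S\subseteq\tau$ such that $\{V\}\cup\{U_\alpha:\alpha\in S\}$ has
the finite intersection property. Suppose that $\card{S}<\tau$. Then
$S\subseteq M$, so $\delta\notin S$. For finite $s\subseteq S$, the set
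$V\cap\bigcap_{\alpha\in s}U_\alpha$ is functionally open, belongs to $M$,
and meets $V$, so it meets $U_\delta$. Thus $\delta$ can be added to $S$, a
contradiction.

\emph{Weight.} We show that $P=\{y\in Y:\pi\chi(y,Y)<\tau\}$ has weight
less than $\tau$. For $\tau=\max(\lm,\pi\chi(Y)^+)$ we have $P=Y$, so this
proves the theorem.

For each $y\in P$, fix a local $\pi$-base $\mcU_y$ at $y$ consisting of
fewer than $\tau$ functionally open sets. With $O$ ranging over the
neighborhoods of $y$, put
\[
F_y=\bigcap_O\closure{\bigcup\{h^{-1}[U]:U\in\mcU_y,\ U\subseteq O\}}.
\]
This is a directed intersection of nonempty compact sets, so it is
nonempty. Its image lies in every $\closure{O}$, so $h[F_y]=\{y\}$. Let
$F=\closure{\bigcup_{y\in P}F_y}$, and take a $\tau$-model $M$ containing
$\mcB$, $h$, and $(\mcU_y,F_y)_{y\in P}$.

We claim that if $x_0,x_1\in F$ and $\pi_M(x_0)=\pi_M(x_1)$, then
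$h(x_0)=h(x_1)$. Otherwise, take open sets $A_i\ni h(x_i)$ with disjoint
closures. For $i<2$, apply Lemma~\ref{shadow} to $W=h^{-1}[A_i]$ and
$x=x_0$ to get $V_i\in M$. Since $x_0\in F$, the set $V_0\cap V_1$ meets
some $F_y$. By elementarity we can take $y\in M$, and then
$\mcU_y\subseteq M$. Choose $i$ with $y\notin\closure{A_i}$. By the
definition of $F_y$, the set $V_i$ meets $h^{-1}[U]$ for some $U\in\mcU_y$
disjoint from $A_i$. But $h^{-1}[U]$ is functionally open and belongs to
$M$, so it meets $h^{-1}[A_i]$. This contradiction proves the claim.

Since $F$ is compact, $\pi_M$ restricts to a quotient map from $F$ onto
$\pi_M[F]$. By the claim, $h[F]$ is a continuous image of $\pi_M[F]$.
Continuous surjections between compacta do not raise weight, and
$P\subseteq h[F]$, so
\[
w(P)\leq w(h[F])\leq w(\pi_M[F])\leq\card{M}<\tau.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{b} I. Bandlow,
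\emph{A construction in set-theoretic topology by means of elementary
substructures}, Z. Math. Logik Grundlag. Math. \textbf{37} (1991), 467--480.

\bibitem{bell} M. G. Bell,
\emph{The space of complete subgraphs of a graph},
Comment. Math. Univ. Carolin. \textbf{23} (1982), 525--536.

\bibitem{davies} R. O. Davies,
\emph{Covering the plane with denumerably many curves},
J. London Math. Soc. \textbf{38} (1963), 433--438.

\bibitem{e} R. Engelking,
\emph{Cartesian products and dyadic spaces},
Fund. Math. \textbf{57} (1965), 287--304.

\bibitem{eh} P. Erd\H os and A. Hajnal,
\emph{On chromatic number of graphs and set-systems},
Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{fn} R. Freese and J. B. Nation,
\emph{Projective lattices}, Pacific J. Math. \textbf{75} (1978), 93--106.

\bibitem{fks} S. Fuchino, S. Koppelberg, and S. Shelah,
\emph{Partial orderings with the weak Freese-Nation property},
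Ann. Pure Appl. Logic \textbf{80} (1996), 35--54.

\bibitem{hs} L. Heindorf and L. B. Shapiro,
\emph{Nearly Projective Boolean Algebras},
Lecture Notes in Math. 1596, Springer, 1994.

\bibitem{kkt} T. Kania, A. Kucharski, and S. Turek,
\emph{Characterising projective and weakly projective Boolean algebras by
coherent Freese--Nation separations}, arXiv:2606.09580 (2026).

\bibitem{m08} D. Milovich,
\emph{Noetherian types of homogeneous compacta and dyadic compacta},
Topology Appl. \textbf{156} (2008), 443--464.

\bibitem{m} D. Milovich,
\emph{The $(\lm,\ka)$-Freese-Nation property for boolean algebras and
compacta}, Order \textbf{29} (2012), 361--379; arXiv:1204.5124.

\bibitem{m17} D. Milovich,
\emph{On the strong Freese-Nation property},
Order \textbf{34} (2017), 91--111.

\bibitem{sc} E. V. \v S\v cepin,
\emph{On $\varkappa$-metrizable spaces},
Math. USSR-Izv. \textbf{14} (1980), 407--440.

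\bibitem{ss} D. T. Soukup and L. Soukup,
\emph{Infinite combinatorics plain and simple},
J. Symb. Log. \textbf{83} (2018), 1247--1281.

\end{thebibliography}

\end{document}
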